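\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The Sharp Threshold and the Critical Exponent\\ in the Landis-Oleinik Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Zhang proved the Landis-Oleinik conjecture in an exterior domain for
space-time dependent coefficients with $|\nabla a^{ij}|\le E/|x|$ and $E$ small.
We treat all $E$. We replace smallness by a one-sided condition with a sharp
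constant, and obtain a Gaussian lower bound at a single time. Past this
threshold, even backward uniqueness fails in the exterior domain, in every
dimension $n\ge2$. In the whole space, decay like $e^{-|x|^q}$ still forces the
solution to vanish when $q$ exceeds an explicit exponent. This exponent is
optimal for coefficients written in geodesic polar coordinates at infinity.
\end{abstract}

\section{Introduction}

How fast can a nonzero solution of a parabolic equation decay in space at a
single time? Landis and Oleinik \cite{LO} conjectured that the Gaussian rate is
the limit:

\medskip
\emph{Under suitable conditions on the coefficients at infinity, a bounded
solution of a uniformly parabolic equation in $\Rn\times[0,T]$ which is
$O(e^{-|x|^{2+\eps}})$ at the final time, for some $\eps>0$, is identically zero.}
\medskip

As in \cite{EKPV,Ng,WZ2}, we reverse time and let the coefficients depend on
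both $x$ and $t$. Let $n\ge2$, $\Omega=\{x\in\Rn:|x|>1\}$ and
$$P=\partial_t+\nabla\cdot(A\nabla),$$
where $A=(a^{ij}(x,t))$ is real, symmetric and Lipschitz. We assume that in
$\Omega\times[0,1]$
\begin{equation}\label{coef}
\lambda|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2,\qquad
|\partial_ta^{ij}|\le M,\qquad |\nabla a^{ij}|\le\frac{E}{|x|},
\end{equation}
\begin{equation}\label{sol}
|Pu|\le N(|u|+|\nabla u|),\qquad |u|\le Ne^{N|x|^2},
\end{equation}
with positive constants $\lambda,\Lambda,M,E,N$. Solutions are real and
continuous, and $\nabla u,\nabla^2u,\partial_tu$ are square integrable on
compact subsets of $\Omega\times[0,1)$.

Escauriaza, Kenig, Ponce and Vega \cite{EKPV} settled the case $A=I$.
Nguyen \cite{Ng} proved the conjecture, with lower bounds for $u(\cdot,0)$, when
$|\nabla a^{ij}|\le C|x|^{-1-\eps}$ and
$|a^{ij}(x,t)-a^{ij}(x,s)|\le C|x|^{-1}|t-s|^{1/2}$.
Our starting point is the theorem of Wu and Zhang \cite{WZ2}: if
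$E<E_0(n,\lambda,\Lambda)$ and $|u(x,0)|\le C_ke^{-k|x|^2}$ for all $k$, then
(\ref{coef}) and (\ref{sol}) imply $u\equiv0$.

The case $u(\cdot,0)=0$ is the backward uniqueness problem, solved in $\Omega$
for $A=I$ by Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. For this problem
smallness of $E$ is needed in a half space \cite{WZ1}, but not in the whole
space \cite{WZ3}. For elliptic equations, Davey and Jeznach \cite{DJ} recently
obtained lower bounds $\exp(-C|x|^{p})$, $p=p(E)$, for every $E$. Following
Krymskii, Logunov and Pagano \cite{KLP}, they also gave examples on
$\mathbb T^2\times\mathbb R$ in which $p$ grows linearly with $E$.

We show that the decay is governed by a one-sided quantity. For a function
$\varphi$ put
$$H_\varphi(\xi)=\xi\cdot(A\xi\cdot\nabla)(A\nabla\varphi)
-\tfrac12\big[(A\nabla\varphi\cdot\nabla)A\big]\xi\cdot\xi .$$
This is the Hessian of $\varphi$ in the metric $A^{-1}$, evaluated on the vector
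$A\xi$. Let
$$H=H_{|x|^2/2},\qquad \mu=\frac{Ax\cdot x}{|x|^2},\qquad
\mu_+=\limsup_{|x|\to\infty}\sup_t\mu,\qquad
\mu_-=\liminf_{|x|\to\infty}\inf_t\mu .$$
Given $\kappa>0$ and $\sigma\ge0$, we say that $A$ is \emph{of type
$(\kappa,\sigma)$} if, almost everywhere and uniformly as $|x|\to\infty$,
\begin{equation}\label{type}
H(\xi)\ge-(\kappa+o(1))\,\mu\,A\xi\cdot\xi\quad\text{for all }\xi,\qquad
H(x)\ge(1-\sigma-o(1))\,\mu^2|x|^2 .
\end{equation}
Two cases should be kept in mind.
\begin{itemize}
\item Let $e_0=nE\Lambda^{1/2}\lambda^{-3/2}$. Every $A$ satisfying (\ref{coef})
is of type $(\frac32e_0,\frac12e_0)$, and of type $(\frac12e_0,\frac12e_0)$ if
$e_0\le1$. See the Appendix.
\item Suppose $Ax=x$, so that polar coordinates are geodesic. Then $\mu=1$,
$H(x)=|x|^2$ and $H(\xi)=(A-\frac12(x\cdot\nabla)A)\xi\cdot\xi$. So, whatever $E$
is, $A$ is of type $(\kappa,0)$ as soon as
\begin{equation}\label{polar}
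(x\cdot\nabla)A\le(2+2\kappa+o(1))A .
\end{equation}
\end{itemize}
Modelled on the second case, let $\mathcal A_\kappa$ be the class of matrices of
type $(\kappa,0)$ with $\mu_+=\mu_-$ that satisfy (\ref{coef}) with some
constants.

\begin{Theorem}\label{main}
Assume (\ref{coef}) and (\ref{sol}), with $E$ arbitrary. Let $A$ be of type
$(\kappa,\sigma)$ and let $0<\eps\le\frac12$.

(i) If $\kappa+\sigma<1$ and $u\not\equiv0$ in $\Omega\times[0,1]$, then there is
$C>0$ such that
$$\|u(\cdot,0)\|_{L^2(B(x,\eps|x|))}\ge e^{-C|x|^2}\qquad\text{for all large }|x|.$$

(ii) For any $\kappa$ and $\sigma$, if $u(\cdot,0)\not\equiv0$ and
$$q>q_*:=2+\frac{\mu_+}{\mu_-}\Big(1+\frac\sigma\kappa\Big)(\kappa+\sigma-1)_+,$$
then
$$\|u(\cdot,0)\|_{L^2(B(x,\eps|x|))}\ge e^{-|x|^q}\qquad\text{for all large }|x|.$$
\end{Theorem}

Part (i) contains the theorem of \cite{WZ2}, with
$E_0=\lambda^{3/2}/(n\Lambda^{1/2})$. It also shows that the decay is needed only
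along one sequence of balls $B(x_j,\eps|x_j|)$, $|x_j|\to\infty$. For $n=1$ the
proof applies to each half line. Part (ii) removes all smallness in the whole
space.

\begin{Corollary}\label{whole}
Suppose in addition that $A$ is Lipschitz and uniformly elliptic in
$\Rn\times[0,1]$, and that (\ref{sol}) holds there. If
$|u(x,0)|\le Ce^{-|x|^q}$ for some $q>q_*$, then $u\equiv0$.
\end{Corollary}

In the class $\mathcal A_\kappa$ we have $q_*=\max\{2,1+\kappa\}$. Both this
exponent and the constant $1$ in part (i) are optimal.

\begin{Theorem}\label{examples}
Let $n\ge2$, $\kappa>1$ and $2<p<1+\kappa$. In each of the following cases there
are a smooth, uniformly elliptic $A\in\mathcal A_\kappa$, with $A\to I$ as
$|x|\to\infty$, and a smooth real $u\not\equiv0$ with $|u(x,t)|\le Ce^{-|x|^p}$.

(a) $Pu=0$ in $\Rn\times[0,1]$, and $u(\cdot,t)\not\equiv0$ for every $t$.

(b) $u$ satisfies (\ref{sol}) in $\Omega\times[0,1]$, and $u(\cdot,0)\equiv0$.
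\end{Theorem}

By (b), the theorem of \cite{WZ2} is false for large $E$, and no faster rate of
decay can restore it. By (a) and Corollary \ref{whole}, together with the heat
kernel for exponents below $2$, we obtain the following.

\begin{Corollary}
In the whole space, the critical decay exponent for the class $\mathcal A_\kappa$
is exactly $\max\{2,1+\kappa\}$. In particular, the space-time dependent
Landis-Oleinik conjecture holds throughout $\mathcal A_\kappa$ if and only if
$\kappa\le1$.
\end{Corollary}

\begin{Remark}
We do not decide the exterior problem at $\kappa+\sigma=1$, nor the optimality
of $q_*$ when $\sigma>0$ or $\mu_+\ne\mu_-$. For the best two-sided bound on
$|x||\nabla A|$ we only have the estimates of Remark \ref{twosided}. The
coefficients in our examples depend on time.
\end{Remark}

As in \cite{Ng,WZ2}, we play an upper bound against a lower bound. Put
$$S(R,t)=-\log\max_{R/2\le|x|\le2R}|u(x,t)|,\qquad d=(\kappa+\sigma-1)_+,\qquad
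c_*=\frac1{4\mu_+d}\in(0,\infty].$$
In the next two propositions $A$ and $u$ satisfy (\ref{coef})--(\ref{type}). The
constants may depend on $A$ and $N$, but not on $u$.

\begin{Proposition}[Upper Bound]\label{upper}
For $0<c<c_*$ and $L\ge1$ there is $C$ with the following property. If $R\ge C$,
$0\le t_0<1$, $0<T\le(1-t_0)/C$ and $S(R,t_0)\ge CR^2/T$, then
$$|u(x,t_0+t)|\le e^{-c|x|^2/t}\qquad\text{for }R/L\le|x|\le LR,\quad T/L\le t\le LT.$$
\end{Proposition}

\begin{Proposition}[Lower Bound]\label{lower}
Let $\kappa+\sigma<1$. There are $c_0$ and $C$ such that, if
$0<T\le\min\{t_1,(1-t_1)/C\}$ and $u(\cdot,t_1)\not\equiv0$, then for all large $R$
$$\max\big\{|u(x,t)|:\ R\le|x|\le2R,\ |t-t_1|\le T/2\big\}>e^{-c_0R^2/T}.$$
\end{Proposition}

The precise value of $c_*$ is what produces the exponent $q_*$. Both
propositions come from one local Carleman inequality. For a smooth weight
$\varphi(x,t)$ let
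$$V_\varphi=A\nabla\varphi\cdot\nabla\varphi-\varphi_t,\qquad
Q_\varphi(\xi)=\varphi_{tt}-4A\nabla\varphi\cdot\nabla\varphi_t
+4H_\varphi(\nabla\varphi)+4H_\varphi(\xi).$$
For $z_0\in\Rn\times[0,\infty)$ and $0<\delta\le\frac12$, put
$$U_\delta=\{z=(x,t):|z-z_0|<\delta,\ t\ge0\},\qquad
\Gamma_\delta=\{x:(x,0)\in U_\delta,\ V_\varphi(x,0)>-\delta\}.$$
We call $\varphi$ \emph{$\delta$-admissible at $z_0$} if the following hold in
$U_\delta$: $\delta I\le A\le\delta^{-1}I$; $\nabla A$ and the derivatives of
$\varphi$ of orders $1,2,3$ are bounded by $\delta^{-1}$; and almost everywhere
\begin{equation}\label{adm}
Q_\varphi(\xi)\ge\delta\qquad\text{whenever}\quad|A\xi\cdot\xi-V_\varphi|\le\delta .
\end{equation}
This is a parabolic form of H\"ormander's bracket condition \cite{Ho}. After
decreasing $\delta$, it is stable under $C^3$-small changes of $\varphi$. Write
$P_h=h\partial_t+h^2\nabla\cdot(A\nabla)$.

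\begin{Proposition}\label{carleman}
There are $\eps_0,C>0$, depending only on $n$ and $\delta$, with the following
property. Let $\varphi$ be $\delta$-admissible at $z_0$, let
$|\partial_tA|\le\eps_0$ and $0<h\le\eps_0$. Then every $v\in W^{2,1}_2$ supported
in $U_{\delta/2}$, not necessarily vanishing at $t=0$, satisfies
\begin{equation}\label{CI}
h\int e^{2\varphi/h}(v^2+h^2|\nabla v|^2)\le C\int e^{2\varphi/h}|P_hv|^2
+Ch\int_{\Gamma_\delta}\big(e^{2\varphi/h}v^2\big)(x,0)\,dx .
\end{equation}
\end{Proposition}

Section 2 derives the two bounds and Theorem \ref{main} from (\ref{CI}), which is
proved in Section 3. The examples are built in Section 4.

\section{The Upper and Lower Bounds}

We take Proposition \ref{carleman} for granted in this section. Note that
$|u|\le e^{2N|x|^2}$ in $\Omega\times[0,1]$.

\subsection{A Maximum Principle}

\begin{Lemma}\label{mp}
There is $\eps_1=\eps_1(n,\delta)>0$ with the following property. Let $\varphi$ be
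$\delta$-admissible at $z_0$, let $h\le\eps_1$, and suppose that
$|\partial_tA|\le\eps_1$ and $|P_hv|\le\eps_1\sqrt h(|v|+h|\nabla v|)$ in
$U_\delta$. Then
$$\big(e^{\varphi/h}|v|\big)(z_0)\le e^{-\eps_1/h}\sup_{U_\delta}e^{\varphi/h}|v|
+h^{-n-1}\big\|(e^{\varphi/h}v)(\cdot,0)\big\|_{L^2(\Gamma_\delta)} .$$
\end{Lemma}

\emph{Proof.} Call the supremum $G$ and the last norm $G_0$. For
$z=(x,t)\in U_{\delta/2}$ let $\mathcal C_z=B(x,h)\times[t,t+h]$. On this cylinder
$\varphi/h$ has bounded oscillation. Dilating both variables by $1/h$ and using
the interior parabolic estimates, we get
\begin{equation}\label{interior}
\big(e^{\varphi/h}(|v|+h|\nabla v|)\big)(z)\le
Ch^{-\frac{n+1}2}\|e^{\varphi/h}v\|_{L^2(\mathcal C_z)}\le CG .
\end{equation}
For small $\eta=\eta(n,\delta)$ the weight $\tilde\varphi=\varphi-\eta|z-z_0|^2$ is
$\delta/2$-admissible, and its set $\Gamma_{\delta/2}$ lies in the set
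$\Gamma_\delta$ of $\varphi$. Take a cut-off $\chi$ supported in $U_{\delta/4}$ and
equal to $1$ on $U_{\delta/8}$. Then
$$|P_h(\chi v)|\le\eps_1\sqrt h\,(|\chi v|+h|\nabla(\chi v)|)
+Ch(|v|+h|\nabla v|)\mathbf 1_{U_{\delta/4}\setminus U_{\delta/8}} .$$
Apply (\ref{CI}) to $\chi v$ with the weight $\tilde\varphi$. The first term is
absorbed if $\eps_1$ is small, and (\ref{interior}) controls the second. Hence
$$\|e^{\tilde\varphi/h}v\|_{L^2(U_{\delta/8})}\le Ce^{-\eta\delta^2/(64h)}G+CG_0 .$$
Since $\varphi\le\tilde\varphi+h$ on $\mathcal C_{z_0}$, the first inequality of
(\ref{interior}) at $z_0$ gives the lemma. \qed

We apply the lemma to $v(y,s)=u(x_*+Ry,t_*+Ts)$, with $A$ rescaled in the same way
and $h=T/R^2$. For $h,T\le1$ we have
$$|P_hv|\le N\sqrt T\sqrt h\,(|v|+h|\nabla v|),\qquad|\partial_sa^{ij}|\le MT .$$
So the smallness assumptions of the lemma hold once $h$ and $T$ are small.

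The following case will be used three times. Let $\Phi$ be a weight in the
original variables. Fix a point $(x,t)$ and a \emph{time unit} $T$ with
$T/2<t<1-T/2$, and put $R=|x|$. Suppose that the \emph{rescaled weight}
$\varphi(y,s)=h\Phi(Ry,t+T(s-1))$ is $\delta$-admissible at $(x/R,1)$. Here
$\Gamma_\delta$ is empty. So for $R$ large and $T$ small,
\begin{equation}\label{MP}
\big(e^\Phi|u|\big)(x,t)\le e^{-\eps_1R^2/T}
\sup_{R/2\le|x'|\le2R,\ |t'-t|\le T/2}\big(e^\Phi|u|\big)(x',t'),
\end{equation}
and the factor in front is at most $\frac12$. Conditions (\ref{type}) and
$|\nabla a^{ij}|\le E/|x|$ are unchanged by the dilation $x=Ry$.

\subsection{Upper Bound}

We begin with a local estimate, which does not use (\ref{type}). It is a variant
of the first step of \cite{Ng}, and its weight is modelled on that of \cite{EF}.

\begin{Lemma}\label{balls}
There are $\rho_0>0$ and $k,C\ge1$ with the following property. Let
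$x_0\in\Omega$, $0\le t_0<1$, $0<\rho\le\rho_0(|x_0|-1)$ and
$K\ge C|x_0|^2/(1-t_0)$. If the mean of $u(\cdot,t_0)^2$ over $B(x_0,\rho)$ is at
most $e^{-2K}$, then
$$|u|\le e^{-K/k}\qquad\text{in }B(x_0,2\rho)\times[t_0,t_0+\rho^2/K].$$
\end{Lemma}

\emph{Proof.} Let $A_0=A(x_0,t_0)$, $k=4+2/\lambda$, $\beta=1/(32\Lambda k)$ and
$$\varphi(y,s)=-\frac{A_0^{-1}y\cdot y}{8(1+s)}+k\Big((1+s)^{-\beta}-\frac12\Big),
\qquad s\ge0 .$$
Then $\varphi\le k/2$, $\varphi\ge1$ on $B_2\times[0,1]$, and $D=\{\varphi\ge-1\}$
is compact. For the constant matrix $A_0$ one computes
$$V_\varphi=-\frac{A_0^{-1}y\cdot y}{16(1+s)^2}+\frac{k\beta}{(1+s)^{1+\beta}},\qquad
Q_\varphi(\xi)=\frac{k\beta^2}{(1+s)^{2+\beta}}-\frac{A_0\xi\cdot\xi-V_\varphi}{1+s}.$$
In particular $V_\varphi(y,0)\le-1/(32\Lambda)$ for $|y|\ge1$.

Put $h=k/K$, $T=h\rho^2$ and $v(y,s)=u(x_0+\rho y,t_0+Ts)$. Let $D'$ be the closed
$1$-neighbourhood of $D$ in $\{s\ge0\}$. For $\rho_0$ small and $C$ large, $D'$
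corresponds to points with $|x-x_0|\le(|x_0|-1)/2$ and $t<1$. On $D'$ the rescaled
matrix satisfies $|A-A_0|+|\nabla A|=O(E\rho_0+MT)$. Hence, for a fixed $\delta$,
$\varphi$ is $\delta$-admissible at every point of $D$, with
$\Gamma_\delta\subset B_1$.

Let $G=\max_{D'}e^{\varphi/h}|v|$. On $D'\setminus D$ we have
$e^{\varphi/h}|v|\le\exp(8N|x_0|^2-1/h)\le1$. On $D$, Lemma \ref{mp} gives
$$e^{\varphi/h}|v|\le\tfrac12G+h^{-n-1}|B_1|^{1/2}e^{k/(2h)}e^{-k/h}
\le\tfrac12G+\tfrac12 .$$
Thus $G\le1$, and $|v|\le e^{-1/h}$ on $B_2\times[0,1]$. \qed

Letting $K\to\infty$ and following chains of balls, we recover space-like unique
continuation (cf.\ \cite{EF}):
\begin{equation}\label{UC}
\text{if $t_0<1$ and $u(\cdot,t_0)$ vanishes on a ball, then $u(\cdot,t_0)\equiv0$ in $\Omega$.}
\end{equation}

\begin{Lemma}\label{chain}
For $0<\eps\le\frac12$ and $L\ge1$ there is $\theta\in(0,1)$ with the following
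property. Let $|x_0|=R\ge1/\theta$ and $\theta K\ge R^2/(1-t_0)$. If the mean of
$u(\cdot,t_0)^2$ over $B(x_0,\eps R)$ is at most $e^{-2K}$, then
$$|u|\le e^{-\theta K}\qquad\text{in }\{R/L\le|x|\le LR\}\times[t_0,t_0+\theta R^2/K].$$
\end{Lemma}

\emph{Proof.} Let $\rho=R\min\{\eps,\rho_0/(2L)\}$. The mean over $B(x_0,\rho)$ is at
most $e^{-K}$. Each point of the annulus is reached from $x_0$, inside the annulus,
by a bounded number of steps of length at most $\rho$. Apply Lemma \ref{balls} along
such a chain, with $K/2,K/(2k),K/(2k^2),\dots$ in place of $K$. \qed

The next lemma explains the constant $c_*$.

\begin{Lemma}\label{weight}
Let $0<c'\le c''<c_*$ and $0<\gamma-1<8c'\mu_-\kappa/(\kappa+\sigma)$. There is
$\delta>0$ such that, for the matrix rescaled with any large $R$, the weights
$$\varphi=\frac{c|y|^2}{s}-bs^{-\gamma},\qquad c'\le c\le c'',\quad0\le b\le c+1,$$
are $\delta$-admissible at every point $(y_0,1)$ with $|y_0|=1$.
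\end{Lemma}

\emph{Proof.} Put
$$\alpha=4c\mu,\quad V_0=\frac{c(1+\alpha)|y|^2}{s^2},\quad W=b\gamma s^{-\gamma-1},
\quad F=1+\alpha-\frac{\sigma\alpha^2}{1+\alpha}.$$
Then $V_\varphi=V_0-W$ and $H_\varphi=(2c/s)H$. For bounded $\xi$, (\ref{type}) gives,
as $R\to\infty$,
\begin{align*}
sQ_\varphi(\xi)&\ge\frac{2c|y|^2}{s^2}\big(1+2\alpha+(1-\sigma)\alpha^2\big)
-(\gamma+1)W-2\kappa\alpha A\xi\cdot\xi-o(1)\\
&=2(F-\kappa\alpha)A\xi\cdot\xi+(2F-\gamma-1)W+2F(V_\varphi-A\xi\cdot\xi)-o(1).
\end{align*}
We have $d\alpha\le c''/c_*+o(1)<1$, and hence
$\alpha/(1+\alpha)\le1/(\kappa+\sigma)$. Therefore
$$F-\kappa\alpha\ge1-d\alpha,\qquad
2F-\gamma-1\ge\frac{2\alpha\kappa}{\kappa+\sigma}-(\gamma-1).$$
Both right sides have positive lower bounds for large $R$. If
$|A\xi\cdot\xi-V_\varphi|\le\delta$, then $A\xi\cdot\xi+W\ge V_0-\delta\ge c'/9-\delta$.
So (\ref{adm}) holds for small $\delta$. \qed

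\emph{Proof of Proposition \ref{upper}.} Call $c>0$ \emph{good} if the assertion
holds for $L=1$ with some constant $C$. Any positive number below a good one is good.

\textbf{Step 1.} If $c$ is good, then the assertion holds for every $L$. Indeed,
suppose $S(R,t_0)\ge C'R^2/T$ with $C'$ large. Lemma \ref{chain}, with $\eps=\frac12$
and $2L$ in place of $L$, gives
$$S(R',t_0)\ge\theta C'R^2/T\ge CR'^2/T'$$
for all $R'\in[R/L,LR]$ and $T'\in[T/L,LT]$. Now use the case $L=1$ at $(R',T')$.

\textbf{Step 2.} Lemma \ref{chain}, with $\eps=\frac12$, $L=1$ and $K=\theta R^2/T$,
shows that $\theta^2$ is good.

\textbf{Step 3.} Let $c_1$ be the supremum of the good numbers, and suppose $c_1<c_*$.
For $c_1/2\le c<c_1$ take $\Phi=c|x|^2/(t-t_0)$. At a point with $|x|=R$ and
$t=t_0+T$, with time unit $T$, the rescaled weight is $c|y|^2/s$. By Lemma
\ref{weight} with $b=0$, (\ref{MP}) holds with $\eps_1$ independent of $c$. By Step 1
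with $L=2$, the supremum in (\ref{MP}) is at most $1$ when $C$ is large. So
$c+\eps_1$ is good. For $c$ close to $c_1$ this is a contradiction. \qed

\subsection{Lower Bound}

\emph{Proof of Proposition \ref{lower}.}

\textbf{Step 1.} For $\varphi=|y|^2$ we have $V_\varphi=4\mu|y|^2$. By (\ref{type}),
for bounded $\xi$,
$$Q_\varphi(\xi)=32H(y)+8H(\xi)\ge32(1-\kappa-\sigma)\mu^2|y|^2
-8\kappa\mu(A\xi\cdot\xi-V_\varphi)-o(1).$$
So $|y|^2$ is admissible at the points $(y_0,1)$, $|y_0|=1$, uniformly at large
scales. By stability we can fix a large even integer $j\ge4$, put $p=2j/(j+1)$, and
then fix a small $\eta\in(0,1)$, so that the same is true of all the weights
\begin{equation}\label{pert}
|y|^p-\big(s_0+\eta(s-1)\big)^j,\qquad|s_0|\le2 .
\end{equation}
Note that $(2-p)j=p$. Fix $R_0$ so that (\ref{MP}) applies to these weights for
$|x|\ge R_0$, and put $c_0=32/\eta$.

\textbf{Step 2.} Suppose the conclusion fails for arbitrarily large $R$. For such $R$
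let
$$\tau=\frac{8R^{2-p}}{\eta T},\qquad\Phi=\tau\Big(|x|^p-\big(\eta\tau(t-t_1)\big)^j\Big).$$
Let $G$ be the maximum of $e^\Phi|u|$ on $D=\{R_0\le|x|\le2R,\ |t-t_1|\le T/2\}$. Since
$T$ is small, $|u|\le e^{\tau|x|^p}$ on $D$. There are four kinds of points in $D$.
\begin{itemize}
\item If $\Phi\le-\tau|x|^p$, then $e^\Phi|u|\le1$. This covers $|t-t_1|\ge T/4$, where
$(\eta\tau(t-t_1))^j\ge2^jR^p\ge2|x|^p$.
\item If $|x|\ge R$, then $\Phi\le4\tau R^p=c_0R^2/T$, so $e^\Phi|u|\le1$.
\item If $|x|\le2R_0$, then $e^\Phi|u|\le\exp(2\tau(2R_0)^p)$.
\item At any other point take the time unit $|x|^{2-p}/\tau\le T/8$. The rescaled
weight has the form (\ref{pert}), so $e^\Phi|u|\le G/2$ by (\ref{MP}).
\end{itemize}
Hence $G\le\exp(2\tau(2R_0)^p)$. Fix $x$ with $|x|>8R_0$ and let $R\to\infty$, so that
$\tau\to\infty$. We get $u(x,t_1)=0$. By (\ref{UC}), $u(\cdot,t_1)\equiv0$, contrary to
the assumption. \qed

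\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{chain} with $L=2$, it is enough to prove that
\begin{equation}\label{goal}
\limsup_{R\to\infty}R^{-q}S(R,0)<\infty,
\end{equation}
for $q=2$ in part (i) and for every $q>q_*$ in part (ii). In part (ii) the constant in
the exponent is then removed by using a slightly smaller $q$.

\medskip
\emph{Part (i).} Here $c_*=\infty$. Suppose that $\limsup R^{-2}S(R,t_0)=\infty$ for
some $t_0<1$. Apply Proposition \ref{upper} with $c=2c_0$ and $L=2$, and then
Proposition \ref{lower} with $t_1=t_0+T$. This gives $u(\cdot,t_0+T)\equiv0$ for
$0<T\le(1-t_0)/C$, with $C$ independent of $t_0$. The argument can be repeated from the
time $t_0+(1-t_0)/C$, where $S=\infty$. So if (\ref{goal}) fails, then $u\equiv0$.

\medskip
\emph{Part (ii).} Suppose that (\ref{goal}) fails for some $q>q_*$.

\textbf{Step 1.} Let $\gamma=q/(q-2)$. The inequality $q>q_*$ means that
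$\gamma-1<8c_*\mu_-\kappa/(\kappa+\sigma)$. So we can fix $c<c_*$ for which Lemma
\ref{weight} applies with $c'=c''=c$. Put $C_1=(4c)^{q/2}+1$, and fix $L\ge4$ with
$cL^2/4\ge C_1+2$. Let $C_2$ be the constant of Proposition \ref{upper} for $c$ and
$2L$. Fix $R_0\ge C_2$ and $T_0\le\min\{1/(2C_2),1/(4N)\}$ so that (\ref{MP}) applies to
the weights of Lemma \ref{weight} when $|x|\ge R_0$ and $T\le T_0$.

For large $\tau$ let
$$\Phi=\frac{c|x|^2}t-\tau^{1-\gamma}t^{-\gamma},\qquad t(\rho)=\frac{\rho^{2-q}}\tau .$$
Then for all $\rho>0$
\begin{equation}\label{Phi}
\Phi(x,t(\rho))=\tau\rho^{q-2}(c|x|^2-\rho^2)\le\tau(c|x|^2)^{q/2}.
\end{equation}
Choose $R$ such that both $R$ and $R^{-q}S(R,0)$ are very large in terms of $\tau$. Put
$t_R=t(2\sqrt{c+1}\,R)$. Proposition \ref{upper} applies with $t_0=0$ and every
$T\in[t_R,T_0]$. It gives
\begin{equation}\label{gauss}
|u(x,t)|\le e^{-c|x|^2/t}
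\end{equation}
for $R/L\le|x|\le2R$ and $t_R\le t\le2T_0$. Let $R_1$ be the least number in
$[R_0,R/L]$ such that (\ref{gauss}) holds for $R_1\le|x|\le2R$ and $T_0\le t\le2T_0$.

\textbf{Step 2.} Let $G$ be the supremum of $e^\Phi|u|$ on
$\{R_1\le|x|\le2R,\ 0<t\le2T_0\}$. It is finite by (\ref{Phi}). Again we sort the
points.
\begin{itemize}
\item If $\Phi<-|x|^2/t$, then $e^\Phi|u|\le1$, because $4NT_0\le1$. By (\ref{Phi}) this
covers $t<t_R$.
\item If $t\ge T_0$, or if $|x|\ge R$ and $t\ge t_R$, then $e^\Phi|u|\le1$ by
(\ref{gauss}).
\item If $|x|\le2R_1$, then $e^\Phi|u|\le\exp(C_1\tau R_1^q)$ by (\ref{Phi}), provided
$\tau\ge8N$.
\item At any other point take the time unit $t$. The rescaled weight is that of Lemma
\ref{weight}, with $b=c-t\Phi/|x|^2\in[0,c+1]$. So $e^\Phi|u|\le G/2$.
\end{itemize}
Hence $G\le\exp(C_1\tau R_1^q)$. At the time $t_1=t(R_1)\le1/\tau$ we have
$\Phi\ge(C_1+1)\tau R_1^q$ for $|x|\ge LR_1/2$. Therefore
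\begin{equation}\label{gain}
S(LR_1,t_1)\ge\tau R_1^q .
\end{equation}

\textbf{Step 3.} Let $\tau\ge C_2L^2/T_0$. By (\ref{gain}), Proposition \ref{upper}
applies at the radius $LR_1$, with $t_0=t_1$ and $T=T_0$. It gives
$|u|\le e^{-c|x|^2/(t-t_1)}$, and so (\ref{gauss}), for $R_1/2\le|x|\le R_1$ and
$T_0\le t\le2T_0$. The minimality of $R_1$ now forces $R_1=R_0$.

Let $\tau\to\infty$ in (\ref{gain}). By continuity, $u(\cdot,0)$ vanishes on an annulus,
and by (\ref{UC}) it vanishes in $\Omega$. This contradiction proves part (ii). \qed

\emph{Proof of Corollary \ref{whole}.} Part (ii), with an exponent between $q_*$ and $q$,
gives $u(\cdot,0)=0$ in $\Omega$. Applying (\ref{UC}) outside a unit ball disjoint from
$\overline B_1$, we get $u(\cdot,0)=0$ in $\Rn$. We conclude by \cite[Theorem 1.1]{WZ3}.
It states that if $A$ is uniformly elliptic and Lipschitz in $\Rn\times[0,1]$, with
$|\nabla a^{ij}|\le E(1+|x|^2)^{-1/2}$ for some $E$, then a solution of (\ref{sol}) in
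$\Rn\times[0,1]$ with $u(\cdot,0)=0$ vanishes identically. \qed

\section{Proof of the Carleman Inequality}

The coefficients are only Lipschitz, so we smooth them, as is done in \cite{Ng,WZ2}. To
lose nothing in (\ref{adm}), we use the familiar device of a smoothing scale that depends
on $h$; compare \cite{KT}. Constants here depend only on $n$ and $\delta$. By density we
may take $v$ smooth.

\textbf{Step 1.} Smoothing.

Let $\tilde A$ be the convolution of $A$ in $x$ with a nonnegative mollifier at scale
$\ell=h^{3/4}$. On $U_{\delta/2}$,
$$|A-\tilde A|\le C\ell,\qquad|\nabla\tilde A|\le C,\qquad|\nabla^2\tilde A|\le C/\ell,
\qquad|\partial_t\tilde A|\le\eps_0 .$$
Let $\tilde V,\tilde H,\tilde Q$ be $V_\varphi,H_\varphi,Q_\varphi$ formed with
$\tilde A$. For bounded $\xi$, $Q_\varphi(\xi)$ is affine in $\nabla A$, with coefficients
Lipschitz in $x$. So $\tilde Q(\xi)$ differs from the mollification of $Q_\varphi(\xi)$ by
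$O(\ell)$. For small $h$, (\ref{adm}) therefore gives
\begin{equation}\label{adm2}
\tilde Q(\xi)\ge\delta/2\qquad\text{whenever}\quad|\tilde A\xi\cdot\xi-\tilde V|\le\delta/2 .
\end{equation}

\textbf{Step 2.} A multiplier.

Let $\eta(x,t)$ be the minimum of $4\tilde H(\xi)$ over $\tilde A\xi\cdot\xi=1$. Then
$|\eta|\le C$ and $|\nabla\eta|\le C/\ell$. By (\ref{adm2}),
$\tilde Q(0)+\eta\tilde V_+\ge\delta/2$ wherever $\tilde V\ge-\delta/2$. Hence, for a large
constant $K$,
$$\tilde Q(0)+\eta\tilde V+K\tilde V_-^2\ge\delta/4\qquad\text{in }U_{\delta/2},$$
where $\tilde V_\pm=\max\{\pm\tilde V,0\}$. With a small constant $c_1>0$ put
$$m=-\eta+K\tilde V_-+c_1,\qquad w=e^{\varphi/h}v,\qquad
\mathcal D=h^2\tilde A\nabla w\cdot\nabla w-\tilde Vw^2 .$$
Then
\begin{equation}\label{pos}
\begin{split}
&\tilde Q(0)w^2+4\tilde H(h\nabla w)+m\mathcal D\\
&\qquad\ge(\delta/4-c_1\tilde V)w^2+c_1h^2\tilde A\nabla w\cdot\nabla w
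\ge c(w^2+h^2|\nabla w|^2).
\end{split}
\end{equation}

\textbf{Step 3.} Integration by parts.

Let $Z=\tilde A\nabla\varphi$ and
$$\mathcal Tw=h^2\nabla\cdot(\tilde A\nabla w)+\tilde Vw,\qquad Xw=w_t-2Z\cdot\nabla w,
\qquad\mathcal E=\int(w^2+h^2|\nabla w|^2).$$
If $\tilde P_h$ is formed with $\tilde A$, then
$e^{\varphi/h}\tilde P_hv=\mathcal Tw+hXw-h(\nabla\cdot Z)w$. We have
\begin{align*}
2\int\nabla\cdot(\tilde A\nabla w)\,w_t
&=\int\tilde A_t\nabla w\cdot\nabla w+\int_{t=0}\tilde A\nabla w\cdot\nabla w,\\
-4\int\nabla\cdot(\tilde A\nabla w)\,Z\cdot\nabla w
&=4\int\tilde H(\nabla w)-2\int(\nabla\cdot Z)\tilde A\nabla w\cdot\nabla w,\\
2\int\tilde Vw\,Xw&=-\int(X\tilde V)w^2+2\int(\nabla\cdot Z)\tilde Vw^2-\int_{t=0}\tilde Vw^2 .
\end{align*}
Also $-X\tilde V=\tilde Q(0)-\tilde A_t\nabla\varphi\cdot\nabla\varphi$, because
$Z\cdot\nabla(Z\cdot\nabla\varphi)=2\tilde H(\nabla\varphi)$. Multiply the first two
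identities by $h^2$, add the third, and use (\ref{pos}). With $m_1=m+2\nabla\cdot Z$ we get
$$2\int\mathcal Tw\,Xw\ge(c-C\eps_0)\mathcal E-\int m_1\mathcal D+\int_{t=0}\mathcal D .$$
The last integral is at least $-C\int_{\Gamma_\delta}w(x,0)^2dx$. Since $|m_1|\le C$ and
$|\nabla m_1|\le C/\ell$,
$$\Big|\int m_1\mathcal D\Big|=\Big|\int m_1w\,\mathcal Tw+h^2\int w\,\tilde A\nabla m_1\cdot\nabla w\Big|
\le C\|\mathcal Tw\|\mathcal E^{1/2}+Ch^{1/4}\mathcal E .$$
For small $\eps_0$ it follows, with a smaller $c$, that
\begin{equation}\label{almost}
\|\mathcal Tw+hXw\|^2\ge\tfrac12\|\mathcal Tw\|^2+ch\mathcal E-Ch\int_{\Gamma_\delta}w(x,0)^2dx .
\end{equation}

\textbf{Step 4.} Return to $A$.

The elliptic $H^2$ estimate for Lipschitz coefficients, used at each time, gives
$\|h^2\nabla^2w\|^2\le C(\|\mathcal Tw\|^2+\mathcal E)$. Moreover
$$|e^{\varphi/h}P_hv-\mathcal Tw-hXw|\le Ch^{3/4}(|w|+h|\nabla w|+h^2|\nabla^2w|).$$
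The squared $L^2$ norm of this error is at most $Ch^{3/2}(\|\mathcal Tw\|^2+\mathcal E)$. For
small $h$ it is absorbed by the right side of (\ref{almost}), and (\ref{CI}) follows. \qed

\section{Construction of the Examples}

Passing through an infinite sequence of faster and faster decaying modes is an idea of
Pli\'s \cite{Pl} and Miller \cite{Mi}. It was used at infinity in \cite{Me,KLP,DJ}. We
alternate between two kinds of modes. An \emph{angular} mode is a high spherical harmonic. Its
decay rate increases while the tangential coefficient grows. A \emph{temporal} mode oscillates
rapidly in $t$. It keeps its decay rate while that coefficient comes back down.

\subsection{The Profile}

Write $r=|x|$ and $\omega=x/r$. For $a=a(r,t)>0$ let
$A[a]=\omega\otimes\omega+a(I-\omega\otimes\omega)$, so that
$$\nabla\cdot(A[a]\nabla)=\partial_r^2+\frac{n-1}r\partial_r+\frac a{r^2}\Delta_\omega .$$
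Fix $\beta\in(p,1+\kappa)$ and put $\vartheta=(\beta-1)/\kappa<1$. Choose a smooth
$1$-periodic function $g$ with $g'\le1+\kappa$, and with equality near $[0,\vartheta]$. Let
$a_0(r)$ be smooth and positive, equal to $1$ for $r\le5$ and to $\exp(g(\log^2r)/\log r)$ for
$r\ge10$. Then $a_0\to1$ and $ra_0'=2g'(\log^2r)+o(1)$. By (\ref{polar}),
$A[a_0]\in\mathcal A_\kappa$. This remains true for any uniformly elliptic
$A[a_0]+\mathbf D$ with $\partial_t\mathbf D$ bounded and
$|\mathbf D|+|x||\nabla\mathbf D|\to0$.

For $j\ge j_1$, with $j_1$ large, put
$$r_j=e^{\sqrt j},\quad r_j'=e^{\sqrt{j+\vartheta}},\quad d_j=\frac{r_j}j,\quad
I_j=[r_j,r_j'],\quad J_j=[r_j-4d_j,r_j'+4d_j].$$
The intervals $I_j$ and the gaps between them have lengths comparable to $r_j/\sqrt j$, which
is much larger than $d_j$. On $J_j$,
\begin{equation}\label{slope}
r\partial_r\log(\sqrt{a_0}/r)=\kappa+o(1).
\end{equation}
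Define a continuous nondecreasing rate $k(r)$ as follows. It equals $1$ for $r\le r_{j_1}$, a
constant multiple $\nu_j\sqrt{a_0}/r$ of $\sqrt{a_0}/r$ on $I_j$, and a constant $k_j$ on
$[r_{j-1}',r_j]$. Summing (\ref{slope}) over the intervals $I_j$ gives
$\log k_j=(\kappa\vartheta+o(1))\sqrt j$. Therefore
$$k(r)=r^{\beta-1+o(1)},\qquad\psi(r):=-\int_0^rk=-r^{\beta+o(1)} .$$
Let $l_j$ be the affine function equal to $\psi$ on $[r_{j-1}',r_j]$. Put
$\eta_j=\kappa k_jd_j^2/(2r_j)$. Then $\eta_j=r_j^{\beta+o(1)}$, and $\eta_j=o(|\psi|)$ on
$J_j$. Define $\psi_j$ on $J_j$ by
$$\partial_r\psi_j=-\nu_j\sqrt{a_0}/r,\qquad\psi_j(r_j')=\psi(r_j')+3\eta_j .$$
By (\ref{slope}), $\partial_r^2\psi_j=-(2+o(1))\eta_j/d_j^2$. So if $l$ is the tangent of
$\psi_j-3\eta_j$ at a point $r_*\in I_j$, then in $J_j$
\begin{equation}\label{dom}
\psi_j-l\ge\tfrac32\eta_j\ \text{ if }|r-r_*|\le d_j,\qquad
\psi_j-l\le-\tfrac32\eta_j\ \text{ if }|r-r_*|\ge3d_j .
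\end{equation}
The tangents at $r_j$ and $r_j'$ are $l_j$ and $l_{j+1}$.

The temporal modes will have size $e^{l_j}$ and the angular modes size $e^{\psi_j}$. By
(\ref{dom}), each can be cut off where another one is exponentially larger. Fix a smooth
monotone $\chi$, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac34,\infty)$, and let
\begin{equation}\label{cut}
\chi_j=\chi\Big(\frac{r-r_j}{d_j}\Big)\Big[1-\chi\Big(\frac{r-r_{j-1}'}{d_{j-1}}\Big)\Big],
\qquad\tilde\chi_j=\chi\Big(\frac{\dist(r,I_j)}{d_j}-3\Big).
\end{equation}
Finally let $m_j=\lfloor\nu_j\rfloor=r_j^{\beta+o(1)}$ and $M_j=m_j(m_j+n-2)$. By the Appendix
there is a real spherical harmonic $Y_j$ with
\begin{equation}\label{Y}
\Delta_\omega Y_j=-M_jY_j,\qquad|Y_j|\le1,\qquad|Y_j|+|\nabla_\omega Y_j|\ge c\,m_j^{2-n}.
\end{equation}
Each of its derivatives is bounded by a power of $m_j$.

\subsection{Proof of Theorem \ref{examples}(a)}

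We construct a bounded solution of $(P+1)w=0$ and take $u=e^tw$. Let $P_0$ be the operator with
matrix $A[a_0]$.

\textbf{Step 1.} Exact modes.

The functions
$$U_j=\re\big(e^{-2\ii k_j^2t}f_j(r)(\omega_1+\ii\omega_2)\big),\qquad
W_j=\tilde f_j(r)Y_j(\omega)$$
are annihilated by $P_0+1$ if their radial factors solve $f''+\frac{n-1}rf'=\mathcal Qf$, with
$$\mathcal Q=2\ii k_j^2+(n-1)a_0r^{-2}-1\qquad\text{and}\qquad\mathcal Q=M_ja_0r^{-2}-1$$
respectively. We solve the first equation on $[r_{j-1}',r_j+d_j]$ and the second on $J_j$. Let
$\zeta_0=(1+\ii)k_j$ in the first case and $\zeta_0=\nu_j\sqrt{a_0}/r$ in the second. Since
$\beta>2$, both $\mathcal Q-\zeta_0^2$ and $\zeta_0'$ are $O(k_j/r_j)$. Writing
$f=\exp(-\int\zeta)$ and $\zeta=\zeta_0+\zeta_1$, we get
$$\zeta_1'=\Big(2\zeta_0+\zeta_1-\frac{n-1}r\Big)\zeta_1+O(k_j/r_j).$$
Integrate to the left from the right endpoint, starting with $\zeta_1=0$. While
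$|\zeta_1|\le1$, the bracket has real part at least $k_j$. Hence $|\zeta_1|\le C/r_j$ on the
whole interval. After multiplication by positive constants,
$$\log|f_j|=l_j+O(1),\qquad\log\tilde f_j=\psi_j+O(1).$$
We claim that
\begin{equation}\label{grad}
|\nabla U_j|\ge r^{-C}|f_j|,\qquad|\nabla W_j|\ge r^{-C}\tilde f_j .
\end{equation}
The second bound follows from (\ref{Y}). For the first, write $U_j=|f_j|\,\omega\cdot\mathbf e$,
where $\mathbf e(r,t)$ is a unit vector with $|\partial_r\mathbf e|=|\im\zeta|$. If
$|\omega\cdot\mathbf e|\le\sqrt3/2$, the tangential gradient is at least $|f_j|/(2r)$. Otherwise,
as $\partial_r\mathbf e\perp\mathbf e$,
$$|\partial_rU_j|\ge|f_j|\big(\tfrac{\sqrt3}2\re\zeta-\tfrac12|\im\zeta|\big)\ge|f_j| .$$

\textbf{Step 2.} Gluing.

Fix a large $j_0$. For $r\ge r_{j_0}'$ let
$$w=\sum_{j>j_0}\chi_jU_j+\sum_{j\ge j_0}\tilde\chi_jW_j,\qquad F=(P_0+1)w .$$
Then $|w|\le Ce^{\psi/2}\le Ce^{-r^p}$. The error $F$ is supported inside the disjoint shells
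$$r_j<r<r_j+d_j,\qquad r_j'<r<r_j'+d_j,\qquad3d_j<\dist(r,I_j)<4d_j .$$
In each shell two modes are present. By (\ref{dom}), the one being cut off has amplitude at most
$e^{-\eta_j}$ times the amplitude $f_*$ of the other. So $|\nabla w|\ge r^{-C}f_*$ there, by
(\ref{grad}).

On each sphere of such a shell, $F$ is a spherical harmonic of one degree $m\ge1$. Hence the
tangential field
$$\mathbf F=\frac{r^2}{m(m+n-2)}(\nabla F-\omega\,\partial_rF)$$
satisfies $\nabla\cdot\mathbf F=-F$. Define
$$\mathbf D=\frac{\mathbf F\otimes\nabla w+\nabla w\otimes\mathbf F-(\mathbf F\cdot\nabla w)I}{|\nabla w|^2}$$
in the shells, and $\mathbf D=0$ elsewhere. This matrix is smooth and symmetric, and
$\mathbf D\nabla w=\mathbf F$. Each differentiation of a mode costs at most a power of $r_j$. So
$\mathbf D$ and its first derivatives in $x$ and $t$ are $O(r_j^Ce^{-\eta_j})$. For large $j_0$,
the matrix $A=A[a_0]+\mathbf D$ belongs to $\mathcal A_\kappa$ and tends to $I$, and $(P+1)w=0$
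for $r\ge r_{j_0}'$.

\textbf{Step 3.} Filling the ball.

Near $r=r_{j_0}'$ we have $w=W_{j_0}$. Let $0\le\chi_0\le1$ be smooth, supported in $(1,4)$ and
equal to $1$ on $[2,3]$. For $0<\eps\le1$ put $\alpha=1-(1-\eps)\chi_0(r)$, and take
$A=\alpha A[a_0]$ for $r\le r_{j_0}'$. Then $(P+1)(fY_{j_0})=0$ becomes
$$(\alpha r^{n-1}f')'+r^{n-1}(1-\alpha M_{j_0}a_0r^{-2})f=0 .$$
Let $f$ be the solution given for $r\le1$ by the regular Bessel solution, so that $fY_{j_0}$ is
smooth at the origin. The number of its zeros in $[2,3]$ tends to infinity as $\eps\to0$. So its
Pr\"ufer angle at $r_{j_0}'$, which is continuous in $\eps$, tends to infinity too. For some $\eps$,
therefore, a multiple of $f$ has the same Cauchy data at $r_{j_0}'$ as $\tilde f_{j_0}$. This
extends $w$ to $\Rn\times[0,1]$. \qed

\subsection{Proof of Theorem \ref{examples}(b)}

Now, as $t$ decreases to $0$, the innermost temporal mode will raise its frequency and take over the
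other modes one at a time.

\textbf{Step 1.} The moving profile.

Split $\Delta_j=[\frac1{j+1},\frac1j]$ into three equal \emph{stages}, numbered in the order of
decreasing $t$. The words ``until'' and ``after'' refer to this order. For $i=1,2,3$ let
$\theta_{j,i}(t)$ be the rescaled copy of $\chi$ that passes from $1$ to $0$ during stage $i$. Put
$$R_j(t)=r_j'-(r_j'-r_j)\theta_{j,1}(t),\qquad K(t)=k(R_j(t))\quad\text{for }t\in\Delta_j .$$
Then $K$ is smooth and $K(t)\to\infty$ as $t\to0$. Replace $\psi$ by
$$\psi(r,t)=-\int_0^r\max\{k(\rho),K(t)\}\,d\rho .$$
On $[r_{j-1}',R_j(t)]$ this function equals
$$l_j(r,t)=\gamma_j(t)-K_j(t)r,\qquad K_j=\max\{k_j,K\}.$$
Here $\gamma_j=0$ for $t\le1/j$, and $\gamma_j'=-R_iK'$ on $\Delta_i$ for $i<j$. Both $\gamma_j$ and
$K_j$ are smooth. Keep $\partial_r\psi_j$ as before, but now set
$$\psi_j(r_j',t)=l_{j+1}(r_j',t)+3\eta_j(2\theta_{j,2}(t)-1).$$
Until the end of stage 1 of $\Delta_j$, the lines $l_j$ and $l_{j+1}$ are the tangents of
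$\psi_j-3\eta_j$ at $R_j(t)$ and $r_j'$. After that, $l_j=l_{j+1}$. Stage 2 lowers $\psi_j$, and in
stage 3 we have $\psi_j\le l_j-3\eta_j$ on all of $J_j$.

\textbf{Step 2.} The temporal modes.

For $t\in\Delta_i$ put $\varrho=r_{\max\{i,j\}}$. Write $F=O^*(\varrho^a)$ if, for all fixed
$\alpha_1,\alpha_2\ge0$,
$$|(\varrho\partial_r)^{\alpha_1}\partial_t^{\alpha_2}F|\le\varrho^{a+o(1)}
\qquad\text{for }0\le r\le2\varrho,\quad\text{as }\varrho\to\infty .$$
Derivatives of our cut-offs cost only powers of $i$ and $j$, which are $\varrho^{o(1)}$. Thus
$K_j=O^*(\varrho^{\beta-1})$, $1/K_j=O^*(\varrho^{1-\beta})$ and $\gamma_j'=O^*(\varrho^\beta)$.

We look for a complex phase $\phi$ that makes $\mathcal R(\phi)=\phi_t+\phi_r^2+\phi_{rr}$ small.
Start from
$$\phi^0=l_j-\ii K_jr-2\ii\int K_j^2\,dt .$$
Choose the primitives so that those for $j$ and $j+1$ agree after stage 1 of $\Delta_j$. Then
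$\mathcal R(\phi^0)=\gamma_j'-(1+\ii)K_j'r=O^*(\varrho^\beta)$. Define
$$\phi^{m+1}=\phi^m+\Sigma,\qquad\Sigma=\frac1{2(1+\ii)K_j}\int_0^r\mathcal R(\phi^m)\,dr .$$
Since $2\phi^0_r\Sigma_r=-\mathcal R(\phi^m)$,
$$\mathcal R(\phi^{m+1})=\Sigma_t+2(\phi^m_r-\phi^0_r)\Sigma_r+\Sigma_r^2+\Sigma_{rr}.$$
By induction, $\mathcal R(\phi^m)=O^*(\varrho^{\beta-m(\beta-2)})$ and $\phi^m-\phi^0=O^*(\varrho^2)$.
As $\beta>2$, a fixed number of steps gives a phase $\phi_j$ with
\begin{equation}\label{phase}
\mathcal R(\phi_j)=O^*(\varrho^{-1}),\quad\partial_r\phi_j=-(1+\ii)K_j+O^*(\varrho),\quad
|\re\phi_j-l_j|\le r\varrho^{1+o(1)} .
\end{equation}
The equation $b_j\partial_r\phi_j+c_j=-\mathcal R(\phi_j)$ determines real functions
$b_j,c_j=O^*(\varrho^{-1})$. The radial function $U_j=\re e^{\phi_j}$ satisfies
\begin{equation}\label{Uj}
(\partial_t+\partial_r^2+b_j\partial_r+c_j)U_j=0,\qquad|U_j|+|\partial_rU_j|\ge\tfrac12|e^{\phi_j}| .
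\end{equation}
For the inequality, note that $|\partial_rU_j|\ge(\frac{\sqrt3-1}2-o(1))K_j|e^{\phi_j}|$ wherever
$|U_j|\le\frac12|e^{\phi_j}|$. The construction is local in $t$. Hence $(U_j,b_j,c_j)$ and
$(U_{j+1},b_{j+1},c_{j+1})$ coincide after stage 1 of $\Delta_j$.

In (\ref{cut}) replace $r_j$ by $R_j(t)$ in $\chi_j$, and omit the second factor for $j=j_1$. After
stage 1 of $\Delta_j$ we then have $\chi_j+\chi_{j+1}=1$ on $J_j$. Put $b=\sum\chi_jb_j$ and
$c=\sum\chi_jc_j$.

\textbf{Step 3.} The angular modes.

For $r\in J_j$ and $t\ge1/(j+1)$ let $W_j=e^{\psi_j}Y_j$ and
$$a_j=\frac{r^2}{M_j}\big(\partial_t\psi_j+(\partial_r\psi_j)^2+\partial_r^2\psi_j+b\,\partial_r\psi_j+c\big).$$
On this set $\varrho$ is comparable to $r_j$ for both indices $j$ and $j+1$, and
$\partial_t\psi_j=O^*(r_j^\beta)$. Hence $a_j-a_0=O^*(r_j^{2-\beta})$ there. With
$\hat\chi_j=\tilde\chi_j(r)\theta_{j,3}(t)$ define
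$$a=a_0+\sum_j\hat\chi_j(a_j-a_0),\qquad u=\sum_j\chi_jU_j+\sum_j\hat\chi_jW_j .$$
We restrict to $0<t\le1/j_0$ with $j_0$ large. Then $\varrho$ is always large, and only the $W_j$ with
$j\ge j_0$ occur. Since $\beta>2$, $A[a]$ belongs to $\mathcal A_\kappa$ and tends to $I$. It is smooth
up to $t=0$, because on a bounded set $a=a_0$ for small $t$.

\textbf{Step 4.} The differential inequality.

Let $\mathcal L=\partial_t+\partial_r^2+b\partial_r+c+ar^{-2}\Delta_\omega$. By the choice of $a_j$,
$\mathcal LW_j=0$ where $\hat\chi_j=1$. The $U_j$ are radial, so (\ref{Uj}) is not affected by $a$.
Hence $\mathcal Lu=0$ outside the following sets.
\begin{itemize}
\item The set where $r\in[R_j,R_j+d_j]\cup[r_j',r_j'+d_j]$, until the end of stage 1 of $\Delta_j$. Here
$\hat\chi_j=1$ and $\mathcal LW_j=0$. By (\ref{dom}) and (\ref{phase}), the amplitude of $W_j$ is at least
$e^{\eta_j}$ times that of each temporal mode present.
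\item The set where $3d_j\le\dist(r,I_j)\le4d_j$ and $t\ge1/(j+1)$, together with all of $J_j$ in stage 3.
Here the first sum in $u$ is a single temporal mode, annihilated by $\mathcal L$. Its amplitude is at least
$e^{\eta_j}$ times that of $W_j$.
\end{itemize}
In both cases let $f_*$ be the larger amplitude. By (\ref{Y}) and (\ref{Uj}),
$$|\mathcal Lu|\le r_j^Ce^{-\eta_j}f_*,\qquad|u|+|\nabla u|\ge r_j^{-C}f_* .$$
So $|\mathcal Lu|\le|u|+|\nabla u|$ everywhere. The operator $P-\mathcal L=(\frac{n-1}r-b)\partial_r-c$ has
bounded coefficients for $r\ge j_0^{-1/2}$. Thus $|Pu|\le N(|u|+|\nabla u|)$ there.

By (\ref{phase}), $|u|\le Ce^{\psi(r,t)/2}$. Each derivative of $u$ obeys the same bound up to a power of
$K(t)+r$. Also $\psi(r,t)\le\min\{\psi(r),-K(t)r\}$. Hence $|u|\le Ce^{-r^p}$, and $u$ extends smoothly by zero
to $t=0$. The function $u(j_0^{-1/2}x,t/j_0)$, with the matrix rescaled accordingly, has all the required
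properties. \qed

\begin{Remark}\label{twosided}
For $A\to I$ let $E_\infty=\limsup_{|x|\to\infty}|x|\sup_{t,|e|=1}\|\partial_eA\|$. By the Appendix, Theorem
\ref{main}(i) applies if $E_\infty<1$. In our examples $E_\infty=2\max|g'|$. If $\kappa>2$ and $p$ is close to
$2$, we may take $\vartheta<\frac12$ and $|g'|\le1+\kappa$. So there are counterexamples for every $E_\infty>6$,
and the critical value of $E_\infty$ lies in $[1,6]$.
\end{Remark}

\section{Appendix}

\emph{The type of a general matrix.} By (\ref{coef}), $\|\partial_eA\|\le nE/|x|$ for unit vectors $e$. We have
$$H(\xi)=|A\xi|^2+[(A\xi\cdot\nabla)A]x\cdot\xi-\tfrac12[(Ax\cdot\nabla)A]\xi\cdot\xi$$
and $\mu|x|\le|Ax|\le\sqrt{\Lambda\mu}\,|x|$. Since $nE\sqrt{\Lambda\mu}\le e_0\lambda\mu$, it follows that
$$H(\xi)\ge|A\xi|^2-nE|A\xi||\xi|-\tfrac12e_0\mu A\xi\cdot\xi,\qquad
H(x)\ge(1-\tfrac12e_0)\mu^2|x|^2 .$$
In general $nE|A\xi||\xi|\le e_0\mu A\xi\cdot\xi$, which gives the type $(\frac32e_0,\frac12e_0)$. If $e_0\le1$,
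then $nE\le\lambda$ and $nE|A\xi||\xi|\le|A\xi|^2$, which gives the type $(\frac12e_0,\frac12e_0)$. When $A\to I$,
the same computation applies for large $|x|$ with any $e_0>E_\infty$.

\medskip
\emph{Proof of (\ref{Y}).} Let $Y=y(\theta)$ be the zonal harmonic of degree $m\ge1$ with $y(0)=1$, where $\theta$
is the polar angle. With $\nu=m(m+n-2)$,
$$y''+(n-2)\cot\theta\,y'+\nu y=0 .$$
By symmetry it suffices to consider $0\le\theta\le\pi/2$. The function $G=y^2+y'^2/\nu$ satisfies $G(0)=1$ and
$$-2(n-2)\cot\theta\;G\le G'\le0 .$$
Hence $G\le1$, so $|y|\le1$ and $|y'|\le\sqrt\nu$. In particular $y\ge\frac12$ for
$\theta\le\theta_0=1/(2\sqrt\nu)$. Since $G\sin^{2(n-2)}\theta$ is nondecreasing,
$G\ge\frac14\sin^{2(n-2)}\theta_0$ for $\theta\ge\theta_0$. This proves (\ref{Y}). The bounds on higher derivatives
follow from elliptic estimates on the sphere. \qed

\end{document}
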